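\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Hol}{\mathcal{C}}
\journal{}

\begin{document}

\title{An elementary proof of boundedness for a Parabolic-Elliptic system with gradient dependent chemotactic coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study a Parabolic-Elliptic chemotaxis system with flux $\chi u|\nabla v|^{p-2}\nabla v$ in a bounded domain of $\mathbb R^N$, where $p>1$ and $(N-1)p<N$. We give a short proof of global existence and of the uniform $L^\infty$ bound of Negreanu and Tello. The bound follows from one energy inequality, Sobolev's inequality and an explicit barrier. It needs no iteration, no semigroup estimates and no elliptic regularity. For $p\ge2$ the solution is classical and unique. For $p<2$ we show by examples that classical solutions, whose existence is asserted in the original theorem, need not exist, and that weak solutions need not be unique.
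\end{abstract}
\maketitle
{\small {\bf Keywords:} Chemotaxis, global existence, boundedness, non-uniqueness}

\section{Introduction}

Many cells and microorganisms move in response to a chemical signal which they produce themselves. In the model of Keller and Segel \cite{KS} their drift is proportional to the gradient of the signal, and J\"ager and Luckhaus \cite{JL} showed that the density can then blow up. Negreanu and Tello \cite{NT} replaced the linear drift by a power of the gradient. For the density $u$ and the signal $v$, their problem reads
\begin{align}
&u_t-\Delta u=-\dv(\chi u|\nabla v|^{p-2}\nabla v), && x\in\Omega,\ t>0,\label{e1}\\
&-\Delta v=u-M,\qquad \textstyle\io v=0, && x\in\Omega,\ t>0,\label{e2}\\
&\partial_n u=\partial_n v=0, && x\in\partial\Omega,\ t>0,\label{e3}\\
&u(x,0)=u_0(x), && x\in\Omega.\label{e4}
\end{align}
Here $\Omega\subset\mathbb R^N$ is a smooth bounded domain with outer normal $n$, $\chi>0$, and $M$ is the mean value of $u_0$. The assumptions of \cite{NT} are
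\begin{equation}\label{hp}
1<p<\infty\ \text{ if } N=1,\qquad 1<p<\frac N{N-1}\ \text{ if } N\ge2,
\end{equation}
\begin{equation}\label{hu}
0\le u_0\in C^{2,\alpha}(\overline\Omega)\ \text{ for some }\alpha\in(0,1),\qquad \partial_nu_0=0\ \text{ on }\partial\Omega.
\end{equation}

We know of two approaches to the boundedness of $u$. Both start from the $W^{1,s}$ theory of elliptic equations with $L^1$ data.
\begin{itemize}
\item Negreanu and Tello \cite{NT} use two Moser--Alikakos iterations, linked by a $W^{2,N+1}$ estimate for $v$.
\item Winkler \cite[Section 4]{W} gives the shortest earlier argument known to us. It rests on the $L^q$--$L^\infty$ estimate for $e^{t\Delta}\dv$ under Neumann conditions and on a local existence theory. It is written for non-singular coefficients, with the remark that it extends to (\ref{e1}).
\end{itemize}
For the singular coefficient in fully parabolic systems, weak solutions have been obtained as limits of regularized problems, see Yan and Li \cite{YL} and Kohatsu \cite{K}.

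In this article the $L^1$ elliptic theory, the semigroup estimates and the iterations are all replaced by Sobolev's inequality. We regard $y=\io(u/K-k)_+^2$ as a function of the time $t$ and the level $k$. Since $y_{kk}$ is twice the measure of a superlevel set, the energy inequality is a parabolic inequality for $y$, and it has a supersolution which vanishes at $k=2$. The same estimate removes a cut-off from the equation, so one application of Schauder's theorem gives a solution on any time interval. No local theory, blow-up criterion or limit of regularized problems is required.

Testing with truncations goes back to De Giorgi and Stampacchia, see \cite{S}. The idea of replacing their iteration by a differential inequality in a continuous level parameter appears, for another chemotaxis system, in Perthame and Vasseur \cite{PV}.

Theorem 1.1 of \cite{NT} asserts that (\ref{e1})--(\ref{e4}) has a unique solution of class $C^{2+\alpha,1+\alpha/2}(\overline\Omega_T)$, where $\Omega_T=\Omega\times(0,T)$, and that $u$ is bounded independently of $T$. \emph{As printed, this is true if $p=2$ or $p\ge2+\alpha$, and false otherwise.} The reason is that $\xi\mapsto|\xi|^{p-2}\xi$ is not smooth at $0$. That classical solutions cannot be expected has been remarked before, for instance in \cite{K}. We prove the printed statement whenever it is true, and global existence and the bound in the whole range (\ref{hp}).

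Let
$$W=\{u\in L^2(0,T;H^1(\Omega)):\ u_t\in L^2(0,T;H^1(\Omega)')\}\subset C([0,T];L^2(\Omega)).$$
A \emph{weak solution} is a bounded non-negative function $u\in W$ such that
\begin{equation}\label{weak}
u(0)=u_0,\qquad \langle u_t,\varphi\rangle+\io\nabla u\cdot\nabla\varphi=\io F\cdot\nabla\varphi
\end{equation}
for all $\varphi\in H^1(\Omega)$ and a.e.\ $t$, where $F=\chi u|\nabla v|^{p-2}\nabla v$ and $v(t)\in H^1(\Omega)$ solves the Neumann problem (\ref{e2}). Classical solutions are weak solutions; their non-negativity follows by testing with $u_-$ and using Gronwall's lemma. We write $\Hol^\eta=C^{\eta,\eta/2}_{x,t}(\overline\Omega_T)$ and
$$\kappa=2+\alpha\ \text{ if }p=2,\qquad \kappa=\min\{p,2+\alpha\}\ \text{ if }p\ne2 .$$
The main result, proved in Section \ref{s2}, is the following.

\begin{theorem}\label{t1}
Assume (\ref{hp}) and (\ref{hu}).
\begin{itemize}
\item[(i)] Problem (\ref{e1})--(\ref{e4}) has a weak solution defined for all $t\ge0$. There is a constant $C(u_0,\chi,p,\Omega)$, independent of $T$, such that every weak solution in $\Omega_T$ satisfies
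$$\|u(t)\|_{L^\infty(\Omega)}\le C,\qquad 0\le t\le T.$$
\item[(ii)] Every weak solution in $\Omega_T$ satisfies $u,v\in\Hol^\kappa$ and $v\in C([0,T];C^2(\overline\Omega))$.
\item[(iii)] If $p\ge2$, the solution is classical and unique.
\end{itemize}
\end{theorem}

In Section \ref{s3} we show that the changes to the original statement are necessary. That section is not used in the proof of Theorem \ref{t1}.

\section{Global existence of solutions}\label{s2}

We first solve a truncated problem, and then prove in Lemma \ref{l3} that the truncation is never reached. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and
$$m=M|\Omega|,\qquad g(\xi)=\chi|\xi|^{p-2}\xi,\quad g(0)=0.$$
For $f\in L^2(\Omega)$, let $Vf\in H^1(\Omega)$ be the solution with zero mean of the Neumann problem $-\Delta v=f-\frac1{|\Omega|}\io f$.

Put $\sigma=p-1$ if $N\ge2$, and $\sigma=0$ if $N=1$. We fix $\theta\in(0,1)$ with $\theta\le 2/N$ such that
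\begin{equation}\label{theta}
\delta:=\theta-\sigma>\sigma(1-\theta).
\end{equation}
For $N=1$ we take $\theta=1/2$. For $N\ge2$, inequality (\ref{theta}) with $\theta=2/N$ is exactly $p<N/(N-1)$, so we take $\theta$ slightly below $2/N$. In particular $\delta>0$ and $\sigma<1$. The Sobolev--Poincar\'e inequality gives $S>0$ such that
\begin{equation}\label{sob}
\|w\|_{2/(1-\theta)}\le S\|\nabla w\|_2
\end{equation}
for every $w\in H^1(\Omega)$ which has zero mean or vanishes on at least half of $\Omega$.

\begin{lemma}\label{l1}
Let $K\ge1$, $0\le f\le3K$, $\io f\le\mu$ and $v=Vf$. There is $c_1=c_1(\mu,\chi,p,\Omega)$ such that, for every measurable $A\subset\Omega$,
$$\int_A|g(\nabla v)|^2\le c_1K^{\sigma(1-\theta)}|A|^{1-\sigma}.$$
\end{lemma}
{\bf Proof.} If $N=1$, one integration gives $|v_x|\le\mu$, which suffices. If $N\ge2$, by (\ref{sob}),
$$\|\nabla v\|_2^2=\io fv\le S\|f\|_{2/(1+\theta)}\|\nabla v\|_2\le S(3K)^{\frac{1-\theta}2}\mu^{\frac{1+\theta}2}\|\nabla v\|_2 ,$$
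and H\"older's inequality gives $\int_A|g(\nabla v)|^2\le\chi^2\big\|1+|\nabla v|\big\|_2^{2\sigma}|A|^{1-\sigma}$. \qed

\medskip
For $K\ge1$, the truncated problem consists in finding $u\in W$ which satisfies (\ref{weak}) with
\begin{equation}\label{PK}
F=f\,g(\nabla Vf),\qquad f=\min\{u_+,3K\}.
\end{equation}
We use the $L^2$ theory of the heat equation, see \cite{LSU,Lions}. For given $F\in L^2(\Omega_T)^N$, problem (\ref{weak}) has a unique solution $u\in W$, and the affine map $F\mapsto u$ is continuous. The embedding $W\subset L^2(\Omega_T)$ is compact. Finally, $\io(u-k)_\pm^2$ is absolutely continuous in $t$, with derivative $\pm2\langle u_t,(u-k)_\pm\rangle$.

\begin{lemma}\label{l2}
For all $K\ge1$ and $T>0$ the truncated problem has a solution. Every solution satisfies $u\ge0$ and $\io u(t)=m$.
\end{lemma}
{\bf Proof.} Given $\tilde u\in L^2(\Omega_T)$, define $F$ by (\ref{PK}) with $\tilde u$ in place of $u$, and let $\Phi(\tilde u)$ be the solution of (\ref{weak}). By Lemma \ref{l1} with $\mu=3K|\Omega|$, the functions $|F|^2$ so obtained are bounded in $L^1(\Omega_T)$ and equi-integrable. Hence the range of $\Phi$ is relatively compact in $L^2(\Omega_T)$. If $\tilde u_j\to\tilde u$ in $L^2(\Omega_T)$, then $f_j\to f$ and $\nabla Vf_j\to\nabla Vf$ in $L^2(\Omega_T)$. Thus $F_j\to F$ in measure, and in $L^2(\Omega_T)$ by Vitali's theorem. So $\Phi$ is continuous, and Schauder's theorem gives a fixed point.

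For any solution, $F=0$ where $u<0$, so testing with $u_-$ gives $u_-=0$. Testing with $1$ gives the mass. \qed

\begin{lemma}\label{l3}
There is $K_0=K_0(u_0,\chi,p,\Omega)$ such that, for all $K\ge K_0$ and $T>0$, every solution of the truncated problem satisfies $u\le2K$.
\end{lemma}
{\bf Proof.} Let $K\ge\max\{1,2M,\|u_0\|_\infty\}$. For $k\ge1$ we set
$$w=\Big(\frac uK-k\Big)_+,\qquad y(k,t)=\io w^2,\qquad a(k,t)=|\{u(t)\ge kK\}|.$$
Then $y(k,0)=0$, and conservation of mass gives $a\le m/K\le|\Omega|/2$. We test (\ref{weak}) with $2w/K$. Since $f\le3K$ and $\io f\le m$, Young's inequality and Lemma \ref{l1} give
$$y_t+\|\nabla w\|_2^2\le9\int_{\{u\ge kK\}}|g(\nabla Vf)|^2\le9c_1K^{\sigma(1-\theta)}a^{1-\sigma}.$$
By H\"older's inequality and (\ref{sob}), $y\le S^2a^\theta\|\nabla w\|_2^2$. Therefore, for each $k\ge1$ and a.e.\ $t$,
\begin{equation}\label{key}
S^2a^\theta y_t\le c_2K^{\sigma(1-\theta)}a^{1+\delta}-y,\qquad c_2=9c_1S^2 .
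\end{equation}

We compare $y$ with the barrier
$$\beta(k)=\frac{2m}{\gamma(\gamma-1)K}(2-k)_+^\gamma,\qquad \gamma=2+\frac2\delta,$$
for which $\beta''/2=\frac mK(2-k)_+^{2/\delta}$. With $c_3=c_2m^\delta\gamma(\gamma-1)/2$ we have
\begin{equation}\label{bar}
c_2K^{\sigma(1-\theta)}(\beta''/2)^{1+\delta}=c_3K^{\sigma(1-\theta)-\delta}\beta\le\beta
\end{equation}
for all large $K$, because the last exponent is negative by (\ref{theta}). This fixes $K_0$. It suffices to prove $y\le\beta$, since then $y(2,t)=0$.

Suppose this fails. The continuous function $y-\beta$ is non-increasing in $k$ for $k\ge2$, so it has a positive maximum over $[1,\infty)\times[0,T]$, at a point $(k_0,t_0)$ with $t_0>0$. At this point
$$a\le\beta''/2 .$$
Indeed, for $k_0=1$ this is the bound $a\le m/K$. For $k_0>1$ it is the second derivative test from the left, because $y_k=-2\io w$ is continuous and its left derivative in $k$ is $2a$.

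By (\ref{bar}), the right-hand side of (\ref{key}) is at most $\beta-y<0$ at $(k_0,t_0)$. It stays negative at $(k_0,t)$ for $t$ near $t_0$, since $u\in C([0,T];L^2(\Omega))$ makes $a(k_0,\cdot)$ upper semicontinuous. Hence $y_t(k_0,t)<0$ for a.e.\ such $t$. Then $y(k_0,t)>y(k_0,t_0)$ for $t$ slightly below $t_0$, which contradicts maximality. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{t1} (i).} For $K=K_0$, the solution of Lemma \ref{l2} satisfies $0\le u\le2K_0$. Thus $f=u$, and $u$ is a weak solution. Conversely, any weak solution solves the truncated problem with $K=\max\{K_0,\frac13\|u\|_{L^\infty(\Omega_T)}\}$. Lemma \ref{l3} gives $u\le2K$, which forces $K=K_0$. So the bound holds with $C=2K_0$.

Only $0\le u_0\in L^\infty(\Omega)$ has been used. We can therefore restart at $T,2T,\dots$ and join the pieces into a weak solution defined for all $t\ge0$. \qed

\medskip
The regularity of a bounded solution follows from linear theory. We recall the facts we need, for $\eta\in(0,1)$. The operator $V$ is bounded from $L^\infty(\Omega)$ to $C^{1+\eta}(\overline\Omega)$ and from $C^\eta(\overline\Omega)$ to $C^{2+\eta}(\overline\Omega)$, see \cite{ADN}. Under (\ref{hu}), the solution of the linear problem (\ref{weak}) has the following properties, see \cite[Chapter VI]{Lb} and \cite{L87} for the first two, and \cite[Theorem IV.5.3]{LSU} for the third.
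\begin{itemize}
\item[(R1)] If $F$ is bounded, then $u$ is H\"older continuous in $\overline\Omega_T$.
\item[(R2)] If $F\in\Hol^\eta$ and $F\cdot n=0$ on $\partial\Omega$, then $u\in\Hol^{1+\eta}$.
\item[(R3)] If in addition $\dv F\in\Hol^\eta$ and $\eta\le\alpha$, then $u\in\Hol^{2+\eta}$.
\end{itemize}

\noindent
{\bf End of the proof of Theorem \ref{t1}.} (ii) Since $u$ is bounded, so are $\nabla v$ and $F=ug(\nabla v)$. By (R1), $u$ is H\"older continuous, and hence so are $\nabla v$ and $F$. Also $F\cdot n=0$. By (R2), $u$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, and hence so is $\nabla v$.

If $p<2$, then $g$ is $(p-1)$-H\"older, so $F\in\Hol^{p-1}$ and (R2) gives $u\in\Hol^p$. If $p\ge2$, then $N=1$ and $g\in C^1$. Now (R2) gives $u\in\Hol^{1+\alpha}$, so
$$F_x=u_xg(v_x)+\chi(p-1)|v_x|^{p-2}u(M-u)\in\Hol^{\kappa-2},$$
and (R3) gives $u\in\Hol^\kappa$. The assertions on $v$ follow from the properties of $V$ if $p<2$, and by integrating (\ref{e2}) twice if $p\ge2$.

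(iii) Here $\kappa>2$, so the solution is classical. As $g$ is locally Lipschitz, two solutions satisfy
$$\frac d{dt}\|u_1-u_2\|_2^2\le\|u_1g(\nabla Vu_1)-u_2g(\nabla Vu_2)\|_2^2\le c\|u_1-u_2\|_2^2,$$
and Gronwall's lemma gives $u_1=u_2$. \qed

\begin{remark}\label{r1}
The proof of (i) uses only that $g$ is continuous in $\xi$ and that $|g|\le\chi(1+|\xi|)^{p-1}$. It allows $g$ to depend measurably on $(x,t)$, and it applies to Lipschitz domains and to all bounded non-negative data.
\end{remark}

\section{Loss of regularity and of uniqueness}\label{s3}

We now justify the differences between Theorem \ref{t1} and the statement in \cite{NT}.

\begin{theorem}\label{t2}
Assume (\ref{hp}), and let $M>0$ and $\chi>0$.
\begin{itemize}
\item[(a)] If $p<2+\alpha$ and $p\ne2$, there is a smooth positive $u_0$ with mean $M$, satisfying (\ref{hu}), for which no solution belongs to $\Hol^{2+\alpha}$ for any $T>0$. If $p<2$, no weak solution with this datum has $u\in C^{2,1}(\Omega\times(0,T))$.
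\item[(b)] If $p<2$, $\Omega$ is the unit ball and $u_0\equiv M$, there is a weak solution different from $u\equiv M$.
\end{itemize}
\end{theorem}

\noindent
{\bf Proof of (a).} We may assume $0\in\Omega$. Take $\psi\in C_c^\infty(\Omega)$ with zero mean and $\psi=|x|^2/2$ near $0$. Let $u_0=M-\varepsilon\Delta\psi$, with $\varepsilon>0$ so small that $u_0>0$. Then $v(\cdot,0)=\varepsilon\psi$. For a solution in $\Hol^{2+\alpha}$, letting $t\to0$ in (\ref{e1}) gives, for small $x\ne0$,
$$(\Delta u-u_t)(x,0)=\chi(M-N\varepsilon)\varepsilon^{p-1}(N+p-2)|x|^{p-2}.$$
The left-hand side is of class $C^\alpha$ near $0$ and the right-hand side is not, a contradiction.

Now let $p<2$ and let $u$ be any weak solution. By Theorem \ref{t1} (ii), for small $t>0$ the function $v(\cdot,t)$ has a local minimum $x_t$ near $0$, at which $D^2v$ is positive definite and $u>0$. The outward flux of $F$ through $\partial B_r(x_t)$ is then at least $cr^{N+p-2}$ for small $r$, with $c>0$. If $u$ were of class $C^{2,1}$, this flux would equal $\int_{B_r(x_t)}(\Delta u-u_t)=O(r^N)$, which is impossible. \qed

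\medskip\noindent
{\bf Proof of (b).} The mechanism is the non-uniqueness for sublinear heat equations found by Fujita and Watanabe \cite{FW}. Write $r=|x|$ and $e=x/r$. Let $\phi$ be a radial Neumann eigenfunction, $-\Delta\phi=\lambda\phi$, with $0<\phi_r\le1$ for $0<r<1$. Explicitly, $\phi_r$ is a multiple of $r^{1-N/2}J_{N/2}(\sqrt\lambda\,r)$, where $\sqrt\lambda$ is the first positive zero of the Bessel function $J_{N/2}$. Fix $j>1/(2-p)$, and for $0<t<1$ replace $g(\nabla v)$ by
$$\tilde g=\chi\max\{\nabla v\cdot e,\ t^j\phi_r\}^{p-1}e .$$
By Remark \ref{r1}, with Schauder's theorem applied in the subspace of radial functions, the modified problem has a bounded radial solution with $u_0\equiv M$. Its flux $F=u\tilde g$ is bounded, so $u$ is continuous by (R1). Since $j(p-1)<j-1$ and $\phi_r^{p-1}\ge\phi_r$, there is $\tau>0$ such that
\begin{equation}\label{sub}
F\cdot e\ge\frac{\chi M}2\,t^{j(p-1)}\phi_r\ge(jt^{j-1}+\lambda t^j)\phi_r,\qquad 0<t<\tau .
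\end{equation}

By (\ref{weak}) and (\ref{e2}), the field $\nabla v(t)-\int_0^t(F-\nabla u)\,ds$ is orthogonal in $L^2(\Omega)$ to all gradients. Being radial, it is itself a gradient, so it vanishes. As $-\nabla u=\Delta\nabla v$, this means $(\nabla v)_t-\Delta\nabla v=F$. Consider
$$z=\partial_{x_1}(v-t^j\phi)=(v_r-t^j\phi_r)\,x_1/r$$
in the half ball $\Omega\cap\{x_1>0\}$. It vanishes on the boundary of the half ball and at $t=0$. By (\ref{sub}), $z_t-\Delta z\ge0$ weakly for $t<\tau$. Testing with $z_-$ gives $z\ge0$, that is,
$$v_r\ge t^j\phi_r>0,\qquad 0<r<1,\quad 0<t<\tau.$$
Hence $\tilde g=g(\nabla v)$ for $t<\tau$, and $u$ is a non-constant weak solution of the original problem on $(0,\tau)$. It extends to all $t\ge0$ as in the proof of Theorem \ref{t1} (i). \qed

\end{document}
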